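\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\UT}{U_{2}}
\DeclareMathOperator{\UTz}{U_2^\zeta}
\DeclareMathOperator{\SUT}{SU_{2}}
\DeclareMathOperator{\SOT}{SO_{3}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cliff}{\mathcal{C}}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\SGn}{\mathrm{S}\mathcal{G}_n}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Clifford-cyclotomic group modulo $1+i$]
{The Clifford-cyclotomic group and reduction modulo $1+i$}
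\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G30; Secondary 11R18, 81P65}
\keywords{Clifford-cyclotomic group, exact synthesis, thin group, rotation group}

\begin{abstract}
Let $n\geq 8$ be a multiple of $4$ and put $R_n=\Z[\zeta_n,1/2]$. Ingalls, Jordan, Keeton, Logan, and Zaytman proved Sarnak's conjecture that the Clifford-cyclotomic group $\Gn$ is all of $\UTz(R_n)$ for $n=8,12,16,24$ and has infinite index otherwise, together with its analogues for $\SUT$ and $\SOT$. We give a short proof of both halves that uses only the basic arithmetic of roots of unity. Infinite index is witnessed by one explicit rotation: if a positive power of it comes from $\Gn$, then a congruence modulo $1+i$ forces $n\mid 16$ or $n\mid 24$. The four equalities follow from a single descent on the unit sphere.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

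For a positive integer $m$ put $\zeta_m=e^{2\pi i/m}$, $\mu_m=\langle\zeta_m\rangle$, and
\[
R_m=\Z[\zeta_m,1/2],\qquad R_m^+=R_m\cap\R=\Z[\zeta_m+\overline{\zeta}_m,1/2].
\]
The letter $n$ always denotes a multiple of $4$ with $n\geq 8$. We write $\UT(R_n)$ for the group of unitary $2\times2$ matrices over $R_n$. Requiring the determinant to be a root of unity, or to be $1$, defines the subgroups $\UTz(R_n)$ and $\SUT(R_n)$. Put
\[
H=\frac{1+i}{2}\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad
T_m=\begin{bmatrix}1&0\\0&\zeta_m\end{bmatrix}.
\]
The \emph{Clifford group} $\Cliff=\UT(R_4)$ contains $H$ and $T_4$. The \emph{Clifford-cyclotomic group} and its \emph{special} subgroup are
\[
\Gn=\langle\Cliff,T_n\rangle\leq\UTz(R_n),\qquad \SGn=\Gn\cap\SUT(R_n).
\]
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$ and let $\rho_j(\theta)$ be the rotation through $\theta$ about $e_j$. The rotation group that corresponds to $\Gn$ is
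\[
G(4,n)=\langle\rho_2(\pi/2),\rho_3(2\pi/n)\rangle\leq\SOT(R_n^+).
\]

Exact synthesis of one-qubit circuits raises the question of when these inclusions are equalities. The first answers were the following.

\begin{theorem}
\label{thm:known}
\begin{enumerate}[\upshape (a)]
\item For $n=8,12,16,24$ one has $\Gn=\UT(R_n)$ and $G(4,n)=\SOT(R_n^+)$ \textup{\cite{Se,KMM,BRS,FGKM}}.
\item If $n\geq32$ is a power of $2$, then $[\SOT(R_n^+):G(4,n)]=\infty$ \textup{\cite{Se}}.
\end{enumerate}
\end{theorem}

The complete answer, conjectured by Sarnak \cite{Sa}, is due to Ingalls, Jordan, Keeton, Logan, and Zaytman \cite[Theorem 1.3]{IJKLZ1}.

\begin{theorem}
\label{thm:main}
Let $4\mid n$ and $n\geq8$. Each of the inclusions
\begin{enumerate}[\upshape (a)]
\item $\Gn\leq\UTz(R_n)$,
\item $\SGn\leq\SUT(R_n)$,
\item $G(4,n)\leq\SOT(R_n^+)$
\end{enumerate}
is an equality if $n\in\{8,12,16,24\}$, and has infinite index for every other $n$.
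\end{theorem}

The proof in \cite{IJKLZ1} quotes the equalities and, following Serre \cite{Se}, obtains infinite index by comparing Euler-Poincar\'e characteristics. It needs the amalgam decomposition of $G(4,n)$ from \cite{RS}, Harder's formula, a discriminant estimate for large $n$, and a check of zeta values for $n\leq132$. A second proof by the same authors \cite{IJKLZ2} reduces to $n=2^s$ and $n=3\cdot2^s$, and then studies quotients of Bruhat-Tits trees by means of mass formulas and class number bounds. The proof of the equalities $\Gn=\UT(R_n)$ in \cite{FGKM} ends with an exhaustive computer search.

Here we prove all of Theorem \ref{thm:main} by hand, using neither these tools nor Theorem \ref{thm:known}. Section \ref{sec:pi} relates the unitary groups to $\SOT$, and Section \ref{sec:roots} lists the textbook facts we need about roots of unity. In Section \ref{sec:thin} we show that every element of $G(4,n)$, suitably scaled, is congruent modulo $1+i$ to a matrix of zeros and ones. Conjugation by one circulant matrix then produces $h\in\SOT(R_n^+)$ whose positive powers all have a scaled entry congruent to $(\zeta_n+\overline{\zeta}_n)^2$. This number is congruent to $0$ only if $n\mid16$, and to $1$ only if $n\mid 24$. Section \ref{sec:equal} treats those four values of $n$, and Section \ref{sec:proof} combines the results.

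Several ideas are borrowed. Scaling a word in coordinate rotations and reducing it at a prime above $2$ is the method of Radin and Sadun \cite[proof of Lemma 1]{RS}, refined by Forest, Gosset, Kliuchnikov, and McKinnon \cite[Lemma 3.1, Theorem 4.1]{FGKM}. Proposition \ref{prop:zeroone} is a version of their observations modulo $1+i$. The way we clear denominators in $h$ is the usual proof that rational points commensurate an arithmetic group. Descent on denominators is the strategy of \cite{KMM,FGKM}. What we believe to be new is the element $h$, which handles all $n$ at once, and the argument of Section \ref{sec:equal}, in which Lemma \ref{lem:normone} takes the place of the computer search.

\section{The Clifford-cyclotomic group and \texorpdfstring{$G(4,n)$}{G(4,n)}}
\label{sec:pi}

Let $W\leq\SOT(\R)$ be the rotation group of the cube, that is, the group of signed permutation matrices of determinant $1$. It is generated by the quarter turns about any two coordinate axes. Since $4\mid n$, it follows that $G(4,n)=\langle W,\rho_3(2\pi/n)\rangle$.

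The Pauli matrices
\[
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\sigma_2=\begin{bmatrix}0&-i\\i&0\end{bmatrix},\quad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}
\]
define the standard homomorphism $\pi\colon\UT(\CC)\to\SOT(\R)$ by $\gamma\sigma_j\gamma^{-1}=\sum_k\pi(\gamma)_{kj}\sigma_k$. Its kernel consists of the scalars, and it maps $\SUT(\CC)$ onto $\SOT(\R)$. As $\pi(\gamma)_{kj}=\frac12\Tr(\sigma_k\gamma\sigma_j\gamma^{-1})$, it maps $\UT(R_m)$ into $\SOT(R_m^+)$ whenever $4\mid m$.

\begin{proposition}
\label{prop:pi}
\begin{enumerate}[\upshape (a)]
\item $\pi(\Gn)=G(4,n)$.
\item If $A\in\SUT(\CC)$ and $\pi(A)\in\SOT(R_n^+)$, then $A^2\in\SUT(R_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a): Three integers whose squares add up to a multiple of $4$ are all even, so $\pi(\Cliff)\leq\SOT(\Z[1/2])=W$. We have $\pi(T_m)=\rho_3(2\pi/m)$, and $\pi(H)$ interchanges $e_1$ and $e_3$. So $\pi(T_4)$ and $\pi(HT_4H^{-1})$ generate $W$, and $\pi(\Gn)=\langle W,\rho_3(2\pi/n)\rangle$.

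(b): Every $2\times2$ matrix $B$ satisfies $B+\sum_j\sigma_jB\sigma_j=2\Tr(B)I$, as one checks on the basis $I,\sigma_1,\sigma_2,\sigma_3$. Take $B=A^{-1}$, which has the same trace as $A$, and multiply on the left by $A$. This gives
\[
I+\sum_{j,k}\pi(A)_{kj}\,\sigma_k\sigma_j=2\Tr(A)A=2(A^2+I),
\]
and the left side has entries in $R_n$.
\end{proof}

\section{Roots of unity at a prime above \texorpdfstring{$2$}{2}}
\label{sec:roots}

Fix a prime of $\Q(\zeta_n)$ above $2$. Let $v$ be its valuation, normalized by $v(2)=1$, let $\OO\subseteq\Q(\zeta_n)$ be the valuation ring, and let $\fm$ be the maximal ideal of $\OO$. Congruences are taken in $\OO$ unless another ring is named, and entrywise for matrices. We use the following standard facts; see \cite[Chapters 1 and 2]{Wa}.

\begin{enumerate}[\upshape (F1)]
\item If $\xi\in\mu_n$ has order $2^k$ with $k\geq1$, then $v(\xi-1)=2^{1-k}$. If the order of $\xi$ is not a power of $2$, then $v(\xi-1)=0$.
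\item If $n=2^s$ or $n=3\cdot2^s$, then $\Q(\zeta_n)$ has only one prime above $2$, so $v(\overline{x})=v(x)$. The value group is $2^{1-s}\Z$. The residue field is $\FF_2$ or $\FF_4$ respectively, and its nonzero elements are represented by the $\omega\in\mu_n$ with $\omega^3=1$.
\item (Kronecker) If $\lambda\in\Z[\zeta_n]$ and $\lambda\overline{\lambda}=1$, then $\lambda\in\mu_n$.
\end{enumerate}

In particular $v(1+i)=1/2$, and by (F1) every $\xi\in\mu_n$ satisfies
\begin{equation}
\label{eq:four}
\xi\equiv1\pmod{1+i}\quad\Longleftrightarrow\quad\xi^4=1.
\end{equation}

\section{\texorpdfstring{$G(4,n)$ modulo $1+i$}{G(4,n) modulo 1+i}}
\label{sec:thin}

In this section $\equiv$ means congruence modulo $(1+i)\OO$. Put
\[
a_1=(0,1,1)^t,\qquad a_2=(1,0,1)^t,\qquad a_3=(1,1,0)^t,
\]
so that $a_j^ta_k=1$ for $j\neq k$. Let $\Theta$ be the set of integer multiples of $2\pi/n$ that are not integer multiples of $\pi/2$. Since $n\geq 8$, we have $2\pi/n\in\Theta$.

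\begin{lemma}
\label{lem:word}
Let $M=\rho_{j_1}(\theta_1)\cdots\rho_{j_\ell}(\theta_\ell)$, where $\ell\geq1$, all the angles lie in $\Theta$, and consecutive axes are distinct. Then $\lambda M\equiv a_{j_1}a_{j_\ell}^t$ for $\lambda=\sec\theta_1\cdots\sec\theta_\ell$.
\end{lemma}

\begin{proof}
Let $\theta\in\Theta$ and $\xi=e^{i\theta}$. Since $-\xi^2\neq\pm1$, (F1) gives $v(1+\xi^2)\leq1/2$. Hence $\sec\theta=2\xi/(1+\xi^2)\equiv0$. Then $1+i\tan\theta=\xi\sec\theta\equiv0$, so $\pm\tan\theta\equiv1$. Therefore
\[
\sec\theta\cdot\rho_3(\theta)=
\begin{bmatrix}1&-\tan\theta&0\\ \tan\theta&1&0\\0&0&\sec\theta\end{bmatrix}
\equiv\begin{bmatrix}1&1&0\\1&1&0\\0&0&0\end{bmatrix}=a_3a_3^t,
\]
and likewise $\sec\theta\cdot\rho_j(\theta)\equiv a_ja_j^t$ for $j=1,2$. Multiply these congruences and use $a_j^ta_k=1$ for $j\neq k$.
\end{proof}

\begin{proposition}
\label{prop:zeroone}
Let $M\in G(4,n)$ and let $b$ be an entry of $M$ of least valuation. Then every entry of $b^{-1}M$ is congruent to $0$ or $1$ modulo $1+i$.
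\end{proposition}

\begin{proof}
The set $\Sigma$ of rotations about coordinate axes through multiples of $2\pi/n$ is stable under conjugation by $W$. In a word in $\Sigma$ and $W$, factors from $W$ can therefore be moved to the right without changing the number of other factors. So $M=r_1\cdots r_\ell P$ with $r_1,\dots,r_\ell\in\Sigma$ and $P\in W$. Take $\ell$ minimal. Then no $r_k$ lies in $W$, and consecutive axes are distinct.

By Lemma \ref{lem:word}, or trivially if $\ell=0$, some scalar multiple $\lambda M$ is congruent to a nonzero matrix of zeros and ones. Its entry $\lambda b$ has least valuation, so it is a unit, and hence $\lambda b\equiv1$. Thus $b^{-1}M\equiv\lambda M$.
\end{proof}

\begin{definition}
\label{def:h}
Put $c=\zeta_n+\overline{\zeta}_n$, $N=1+c+c^2>0$, and
\[
Q=\begin{bmatrix}1+c&-c&c+c^2\\ c+c^2&1+c&-c\\ -c&c+c^2&1+c\end{bmatrix},
\qquad g=\rho_3(2\pi/n)\,\rho_1(2\pi/n)\in\SOT(R_n^+).
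\]
The ring $R_n^+/N^2R_n^+$ is finite, so there is an $m\geq1$ such that $g^m-I$ has entries in $N^2R_n^+$. Take the least such $m$ and set
\[
h=N^{-2}Qg^mQ^t.
\]
\end{definition}

\begin{theorem}
\label{thm:thin}
We have $h\in\SOT(R_n^+)$. If $h^k\in G(4,n)$ for some $k\geq1$, then $n\in\{8,12,16,24\}$.
\end{theorem}

\begin{proof}
Each row of $Q$ has squared length $(1+c)^2+c^2+(c+c^2)^2=N^2$, and distinct rows have inner product $(c+c^2)\bigl((1+c)-1-c\bigr)=0$. So $Q/N$ is orthogonal, and the conjugate $h$ of $g^m$ by $Q/N$ is a rotation. It has entries in $R_n^+$ because $h-I=Q\cdot N^{-2}(g^m-I)\cdot Q^t$.

Let $k\geq 1$. By Lemma \ref{lem:word} there is a scalar $\lambda$ with $\lambda g^{mk}\equiv a_3a_1^t$. Since $Q$ has entries in $\OO$,
\[
\lambda N^2h^k=Q(\lambda g^{mk})Q^t\equiv(Qa_3)(Qa_1)^t=
\begin{bmatrix}1\\(1+c)^2\\c^2\end{bmatrix}
\begin{bmatrix}c^2&1&(1+c)^2\end{bmatrix}.
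\]
The matrix on the left has entries in $\OO$. Its $(1,2)$ entry is congruent to $1$, and so has least valuation. Its $(3,2)$ entry is congruent to $c^2$. If $h^k\in G(4,n)$, Proposition \ref{prop:zeroone} therefore gives $c^2\equiv0$ or $c^2\equiv1$. Now
\[
\zeta_n^4-1\equiv\zeta_n^2c^2\qquad\text{and}\qquad
\zeta_n^6-1=\zeta_n^2(\zeta_n^2-1)(c^2-1),
\]
so $\zeta_n^4\equiv1$ or $\zeta_n^6\equiv1$. By \eqref{eq:four}, $n$ divides $16$ or $24$.
\end{proof}

\section{\texorpdfstring{$\SOT(R_n^+)$ for $n=8,12,16,24$}{SO3(Rn+) for n=8,12,16,24}}
\label{sec:equal}

In this section $n\in\{8,12,16,24\}$, so (F2) applies. In particular an element of $R_n$ with nonnegative valuation is an algebraic integer. If $\lambda\overline{\lambda}=1$ then $v(\lambda)=0$, so (F3) gives
\begin{equation}
\label{eq:circle}
\{\lambda\in R_n\mid\lambda\overline{\lambda}=1\}=\mu_n.
\end{equation}

\begin{lemma}
\label{lem:normone}
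If $u\in\Q(\zeta_n)$ and $u\overline{u}\equiv1\pmod2$, then $v(\eta u-1)>1/2$ for some $\eta\in\mu_n$.
\end{lemma}

\begin{proof}
The element $u$ is a unit of $\OO$. Multiply it by an element of $\mu_n$ so as to make $\delta=v(u-1)$ as large as possible. Then $\delta>0$ by (F2). Suppose that $\delta\leq1/2$, and put $w=u-1$. The element $w+\overline{w}=(u\overline{u}-1)-w\overline{w}$ has valuation at least $2\delta$, so
\[
-\overline{w}/w\equiv1\pmod w.
\]
The value group is contained in $\frac18\Z$, so $\delta\in\{\frac18,\frac14,\frac38,\frac12\}$. By (F1) and (F2) we can write $\delta=k\,v(\xi-1)$ with $\xi\in\mu_n$, where either $k=1$, or else $k=3$, $n=16$, and $\xi=\zeta_{16}$. Then $r=w/(\xi-1)^k$ is a unit. Since $\xi-1=-\xi(\overline{\xi}-1)$ and $k$ is odd,
\begin{equation}
\label{eq:r}
\overline{r}/r=-\xi^k\,\overline{w}/w\equiv\xi^k\pmod w.
\end{equation}

Suppose $k=1$. Then $\overline{r}\equiv r\pmod{\fm}$ by \eqref{eq:r}. By (F2), $r$ is congruent modulo $\fm$ to some $\omega$ with $\omega^3=1$, and $\overline{\omega}\equiv\omega\pmod{\fm}$ forces $\omega=1$. Hence $u-\xi=(\xi-1)(r-1)$ has valuation greater than $\delta$. This contradicts the maximality of $\delta$.

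Suppose $k=3$. Since $v(\xi-\overline{\xi})=1/4$, complex conjugation acts trivially on the ring $\OO/\fm^2$, which is generated by $\xi=\zeta_{16}$. So \eqref{eq:r} gives $\xi^3\equiv1\pmod{\fm^2}$. This contradicts $v(\xi^3-1)=1/8$.
\end{proof}

\begin{theorem}
\label{thm:equal}
For $n=8,12,16,24$ we have $G(4,n)=\SOT(R_n^+)$.
\end{theorem}

\begin{proof}
By \eqref{eq:circle}, the stabilizer of $e_3$ in $\SOT(R_n^+)$ is generated by $\rho_3(2\pi/n)$. It therefore suffices to move an arbitrary unit vector $p=(x,y,z)^t\in(R_n^+)^3$ to $e_3$ by elements of $G(4,n)$.

Suppose that $v(z)<0$, so that $v(1-z)=v(z)$. The stereographic projection $u=(x+iy)/(1-z)$ of $p$ satisfies
\begin{equation}
\label{eq:stereo}
u\overline{u}-1=\frac{2z}{1-z},\qquad (u-1)(\overline{u}-1)=\frac{2(1-x)}{1-z}.
\end{equation}
By the first identity, Lemma \ref{lem:normone} applies to $u$. The rotation $\rho_3(2\pi/n)$ preserves $z$ and multiplies $u$ by $\zeta_n$, so after applying a power of it to $p$ we may assume that $v(u-1)>1/2$. The second identity in \eqref{eq:stereo} now gives $v(1-x)>v(z)$. As $v(1)>v(z)$ too, we get $v(x)>v(z)$. A cyclic permutation of the coordinates, which lies in $W$, moves $x$ into the third position. We have thus increased the valuation of the third coordinate.

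Since $v$ is discrete, finitely many such steps lead to a vector with $v(z)\geq0$. Then $z$ is an algebraic integer. All its conjugates lie in $[-1,1]$, because $x,y,z$ are totally real and $x^2+y^2+z^2=1$. Its norm is an integer, so $z\in\{0,\pm1\}$. If $z=\pm1$, then $p=\pm e_3$. If $z=0$, then $x+iy\in\mu_n$ by \eqref{eq:circle}, and a power of $\rho_3(2\pi/n)$ moves $p$ to $e_1$. In either case an element of $W$ then takes us to $e_3$.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:main}}{1.2}}
\label{sec:proof}

Suppose first that $n\in\{8,12,16,24\}$. Equality in (c) is Theorem \ref{thm:equal}. Let $\gamma\in\UT(R_n)$. By (c) and Proposition \ref{prop:pi}(a), $\pi(\gamma)\in\pi(\Gn)$, so $\gamma=\lambda\gamma'$ with $\gamma'\in\Gn$ and $\lambda$ a scalar. By \eqref{eq:circle} we have $\lambda\in\mu_n$. Since $\zeta_nI=(T_n\sigma_1)^2\in\Gn$, it follows that $\gamma\in\Gn$. Thus $\Gn=\UT(R_n)$, which gives equality in (a) and (b).

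Now suppose that $n\notin\{8,12,16,24\}$. Let $h$ be as in Definition \ref{def:h}. By Theorem \ref{thm:thin}, $h$ lies in $\SOT(R_n^+)$ and has no positive power in $G(4,n)$. Its powers therefore lie in distinct cosets of $G(4,n)$, and the index in (c) is infinite. Choose $A\in\SUT(\CC)$ with $\pi(A)=h$. By Proposition \ref{prop:pi}(b), $A^2\in\SUT(R_n)\leq\UTz(R_n)$. By Proposition \ref{prop:pi}(a), no positive power of $A^2$ lies in $\Gn$. So the indices in (a) and (b) are infinite as well. \qed

\end{document}
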